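# Volume law in the von Neumann entropy of monitored Brownian SYK chains at every monitoring rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Born-rule trajectories of the monitored Brownian SYK chains of Jian and Swingle, for which a replica calculation predicts an area law above a finite monitoring rate $\mu$. We prove that this transition is absent in the large-$N$ limit. With quadratic coupling $J$ and interaction $U$, the late-time von Neumann entropy per site per flavor lies between $c_1U/(J+U+\mu)$ and $72(J+U)/\mu$, where $c_1>0$ is an absolute constant. It is therefore always positive and decays as $1/\mu$. The proof uses neither analytic continuation nor a saddle-point ansatz, and its finite-$N$ bounds remain effective up to $\mu$ of order $NU/\log^2N$.

## 1 Introduction

Local measurements can change the entanglement of a chaotic system from volume law to area law [1,2], and can purify a state that would otherwise stay mixed [3]. The entropy is nonlinear in the state, and the probability of a trajectory also depends on the state. Most analytical treatments therefore compute with $n$ replicas and continue to $n=1$.

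Brownian SYK chains are a standard solvable setting for this program [4]. Jian and Swingle [5] carried out the continuation for a chain with $N\to\infty$ flavors. For an interval of $\ell$ sites they obtained the entropy $\sigma(\theta)N\ell$, where their density can be written as
$$
\sigma(\theta)=2h\Big(\frac{1+\tan(\theta/2)}2\Big),\qquad \tan\theta=\frac\mu\Lambda. \tag{1.1}
$$
Here $h$ is the binary entropy and $\Lambda$ is a saddle-point self energy. This density vanishes above a finite monitoring rate.

Later work gives reasons to reexamine this conclusion. The action behind (1.1) is also the action for forced measurements [6]. In an all-to-all spin model, Giachetti and De Luca [7] found that a transition present at integer $n$ disappears at $n\to1$, leaving a purification barrier exponentially small in the monitoring rate. Replica field theories with Born weights have been developed for free Majorana chains [8], interacting fermions [9,10] and Brownian SYK clusters [11]. All of these calculations rely on a replica limit.

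In this paper we bound the Born-averaged von Neumann entropy of the model of [5] directly. Take $N\to\infty$, then the time $T\to\infty$, and then the length $L=2\ell\to\infty$. The lower and upper limits $\sigma_\pm$ of the entropy per site per flavor obey
$$
\frac{c_1U}{J+U+\mu}\ \le\ \sigma_-\ \le\ \sigma_+\ \le\ 2s_\infty\ \le\ \frac{72(J+U)}{\mu}, \tag{1.2}
$$
where $s_\infty$ is the explicit integral (5.3). The lower bound also holds at each finite $\ell$. Hence the large-$N$ chain has no area-law phase for any $U>0$, and its entropy density at strong monitoring is of order $1/\mu$. The upper bound shows that (1.1) also differs from the Born average at weak monitoring.

The paper is organized as follows. In Section 2 we bound the averaged entropy using the square root of a purity, which can be averaged with Born weights without a replica limit. In Section 3 we define the model, locate the term lost in the replica calculation, and state the results.

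In Section 4 we prove the lower bound. Under the Born rule, interaction vertices occur at a rate that monitoring cannot change. A determinant inequality then shows that every domain wall between pairings of the replicas has a cost of order $N$. Replica-free bounds on measurement-induced entanglement in terms of domain walls were obtained earlier for shallow circuits by McGinley, Ho and Malz [12], through a different expansion.

In Section 5 we prove the upper bound by reducing it to inference of one classical bit. We conclude in Section 6. The appendices contain the determinant inequality and a boundary estimate.

## 2 Purity and trajectory averaged entanglement entropy

Let $K$ be an unnormalized bipartite vector that depends on a measurement record and on random couplings. We write $\int$ for the sum over records together with the average over couplings. Thus $\int\|K\|^2=1$, and the Born average of the entanglement entropy is $\mathbb E S=\int\|K\|^2S$.

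If $\lambda_1\ge\lambda_2\ge\cdots$ are the Schmidt coefficients of $K$, its unnormalized purity is $\|K\|_4^4=\sum_j\lambda_j^4$. The square root $\|K\|_4^2$ has the same homogeneity as the Born weight. Since rare components can dominate a purity, we allow a truncation.

**Lemma 1.** If $\int\|K-K'\|^2\le1/4$ and $\int\|K'\|_4^2\le e^{-F}$, then $\mathbb ES\ge F/2-2$.

*Proof.* Assume $F>0$ and let $d=\lfloor e^F\rfloor$. The quantity $(\sum_{j\le d}\lambda_j^2)^{1/2}$ is a norm. The triangle and Cauchy–Schwarz inequalities give
$$
\sum_{j\le d}\lambda_j^2\le2\sqrt d\,\|K'\|_4^2+2\|K-K'\|^2 .
$$
So the $d$ largest eigenvalues of the normalized reduced state have mean total weight at most $2e^{-F/2}+1/2$. Every other eigenvalue is at most $1/(d+1)\le e^{-F}$. Therefore $\mathbb ES\ge F(1/2-2e^{-F/2})\ge F/2-2$. ∎

## 3 Model and setup

The system is a ring of $L\ge3$ sites carrying two chains $a=\mathrm L,\mathrm R$. The Majorana operators $\gamma_{x,a,i}$, $i=1,\dots,N$, satisfy $\gamma^2=1$. Let $q=2r$ be a positive multiple of four, with $N\ge q$. For a set $I$ of $r$ flavors, let $\Gamma_{x,a,I}$ be the ordered product of the corresponding Majoranas, with a phase that makes it Hermitian. The Hamiltonian increment of [5] is
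$$
d\mathcal H=\sqrt{\frac JN}\sum_{x,a,i<j}\mathrm i\gamma_{x,a,i}\gamma_{x,a,j}\,dB_{x,a,ij}
+\sqrt v\sum_{x,a,I,I'}\Gamma_{x,a,I}\Gamma_{x+1,a,I'}\,dB_{x,a,II'}, \tag{3.1}
$$
where $v=r!^2U/(qN^{q-1})$ and the $B$'s are independent standard Brownian motions. Every term is even on each site, so the sites can be treated as ordinary tensor factors.

The monitored projectors are $\pi_{x,i}=(1-Z_{x,i})/2$, with $Z_{x,i}=\mathrm i\gamma_{x,\mathrm L,i}\gamma_{x,\mathrm R,i}$. In a time $dt$ the Kraus operators are
$$
K_1=1-\pi+\sqrt{1-\mu\,dt}\;\pi,\qquad K_2=\sqrt{\mu\,dt}\;\pi .
$$
We work in the continuum limit. A record is a list of clicks, which are occurrences of $K_2$.

For $n$ replicas, the sum over outcomes is
$$
K_1^{\otimes2n}+K_2^{\otimes2n}=1-\frac{\mu\,dt}2\sum_{\alpha=1}^{2n}\pi^\alpha+(\mu\,dt)^n\,\pi^{\otimes2n}+O(dt^2). \tag{3.2}
$$
The click term disappears as $dt\to0$ for $n>1$, and it is omitted in [5]. At $n=1$ it is of first order and is needed to conserve probability. Continuing the resulting action therefore describes the record with no clicks. We keep all records.

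Let $K$ be the evolution operator over $[0,T]$ for a given record and couplings. We identify it with the vector $(K\otimes1)|\mathrm{EPR}\rangle$, so $\|K\|^2$ is the normalized trace of $K^\dagger K$. We consider two entropies:

- $S_A$ is the entropy of an interval of $\ell\le L/2$ sites together with their EPR partners, as in [5].
- $S_{\rm out}$ is the entropy of the whole chain without its partners. It measures the purification of a maximally mixed initial state.

Let $Q$ denote the evolution with $U=0$ over some time interval. It has two properties that we use throughout.

(i) It is a tensor product over sites of even Gaussian operators.

(ii) It satisfies $\int Q\otimes\bar Q=\mathbb E_\omega\,Q_\omega\otimes\bar Q_\omega$. Here $\omega$ is a Poisson process in which each $\mathrm i\gamma_{x,a,i}\gamma_{x,a,j}$ occurs at rate $J/N$ and each $Z_{x,i}$ at rate $\mu/4$, and $Q_\omega$ is the time-ordered product of these events.

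Property (ii) holds because both sides solve the same Lindblad equation. Applied to each subinterval, it lets us replace $Q$ by $Q_\omega$ in the integrated squared norm of any linear combination of evolutions with insertions at fixed times.

We define
$$
\nu=J+U+\mu,\qquad \mathcal N=NU/\nu .
$$

**Theorem 1.** There are an absolute constant $c_1>0$ and a constant $C=C(q)$ such that, for all $J,\mu\ge0$, $U>0$, $\nu T\ge1$ and $L\nu T\le N$,
$$
\begin{aligned}
\mathbb ES_A&\ge c_1\mathcal N\min(\ell,\nu T)-C\sqrt{\mathcal N}\,L\nu T\log N,\\
\mathbb ES_{\rm out}&\ge c_1\mathcal NL-C\sqrt{\mathcal N}\,L\nu T\log N .
\end{aligned} \tag{3.3}
$$

For the upper bound, consider a stationary classical bit $z(t)$ that flips at rate
$$
g=2J\frac{N-1}N+4v\binom{N-1}{r-1}\binom Nr\ \xrightarrow{N\to\infty}\ 2(J+U), \tag{3.4}
$$
and emits clicks at rate $\mu z(t)$. Let $s_t$ be the Shannon entropy of $z(0)$ conditioned on the clicks in $[-t,t]$.

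**Theorem 2.** For $T\ge2t$,
$$
\mathbb ES_{\rm out}\le NL\,s_t,\qquad \mathbb ES_A\le2N\ell\,s_t+C'N, \tag{3.5}
$$
where $C'$ depends only on $\nu t$. As $t\to\infty$, $s_t$ decreases to a limit $s_\infty\le18g/\mu$.

Together, the two theorems give (1.2).

## 4 Volume law in the monitored Brownian SYK chains

In this section $C$ denotes constants that depend only on $q$. We may assume that $\sqrt{\mathcal N}/\log N$ exceeds any prescribed constant, since otherwise the right-hand sides of (3.3) can be made negative. In particular $N\ge\mathcal N$ is large.

### 4.1 Typical gate histories

Divide $[0,T]$ into $n_T=\lceil\nu T/c_0\rceil$ *steps* of length $\tau$, where $c_0\le1$ is a small absolute constant fixed in Section 4.3. Then $c_0/2\le\nu\tau\le c_0$. Divide each step into $b=\lceil\sqrt{\mathcal N}\rceil$ *bins* of length $\delta$. A *cell* $c$ is a choice of bond, chain and bin. Set
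$$
\bar k=\frac{NU\delta}q,\qquad M=r\bar k,\qquad p=\frac MN=\frac{U\delta}2,\qquad V=\sqrt{\mathcal N}\,L\nu T .
$$
Both $\bar k$ and $M$ are of order $\sqrt{\mathcal N}$. The number of cells and the quantity $NU\nu\delta LT$ are both of order $V\le N^{3/2}$.

A *gate* is an interaction monomial of (3.1) inserted at a definite time. For a list $G$ of gates, let $K[G]$ be the evolution $Q$ with these gates inserted. Each monomial squares to one, so iterating the Itô equation gives the Wiener chaos expansion
$$
K=e^{-\kappa T/2}\sum_{k\ge0}(-\mathrm i\sqrt v)^k\sum_{\rm labels}\ \int_{t_1<\dots<t_k}K[G]\,dB(t_1)\cdots dB(t_k), \tag{4.1}
$$
where $\kappa=2Lv\binom Nr^2$.

By the Itô isometry, integrated squared norms are averages over a Poisson list $G$ with rate $v$ per monomial. By (ii), $\int\|K[G]\|^2=1$ for every $G$. Thus monitoring does not reweight the gate histories once all records are summed. The number $k_c$ of gates in a cell is Poisson with mean $\bar k(1-O(1/N))$, whatever the value of $\mu$.

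We next move almost all gates to the starts of their bins. Two gates *collide* if they lie in the same bin and share a Majorana. Let $E_0\subset G$ be the set of gates that collide with another gate. For $E\subset G$, define $K[G;E]$ by these rules:

- Gates in $E$ keep their order, and their times are rounded down to a grid of spacing $\delta/N^2$.
- All other gates are moved to the starts of their bins.
- If $E_0\not\subset E$, then $K[G;E]=0$.

Let $j_0$ be a sufficiently large constant times $V$. Call $G$ *typical* if $|E_0|\le j_0$ and
$$
|k_c-\bar k|\le10\sqrt{\bar k\log N}\quad\text{for every cell}. \tag{4.2}
$$
Define $K'$ by (4.1), with a kernel that vanishes for atypical $G$ and otherwise equals
$$
K'[G]=\sum_{\substack{E\subset G\setminus E_0\\|E|\le j_0}}\ \sum_{E'\subset E}(-1)^{|E\setminus E'|}K[G;E_0\cup E'] . \tag{4.3}
$$

To estimate the error, use (ii), after which all operators are Majorana monomials. Moving a gate $f\notin E_0$ from the start of its bin to its rounded time gives a sign $\chi_f$. Hence
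$$
K'_\omega[G]=K_\omega[G;E_0]\sum_{|E|\le j_0}\prod_{f\in E}(\chi_f-1).
$$
Let $X$ be the number of gates with $\chi_f=-1$. This expression equals $K_\omega[G;G]$ when $X\le j_0$, and its norm is always at most $3^X$.

Each Majorana appears in gates at rate at most $U$. Given $\omega$, the number $X$ is therefore bounded by a Poisson variable of mean $2U\delta|\omega|$. Since $|\omega|$ is Poisson with mean at most $N\nu LT$,
$$
\mathbb E\big[9^X\,\mathbf 1_{X>j_0}\big]\le e^{-j_0}\,\mathbb E(9e)^X\le e^{-j_0+CV}.
$$

There are three other sources of error. Rounding changes a sign with probability at most $CV/N^2$. The event $|E_0|>j_0$ has probability at most $CV/j_0$, by Markov's inequality. Finally, (4.2) fails with probability at most $CV/N^3$, by the Poisson tail bound. We conclude that
$$
\int\|K-K'\|^2\le\frac14. \tag{4.4}
$$

For gate numbers obeying (4.2), we can collect terms in (4.3) as
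$$
K'[G]=\sum_{E\subset G,\ |E|\le2j_0}\mathsf c(E,|G|)\,K[G;E],\qquad|\mathsf c|\le N^{CV}. \tag{4.5}
$$
The bound follows from $|G|\le CN^2$. The coefficient does not depend on the labels or times of gates outside $E$, because in a nonzero term $E_0$ can be read off from $E$.

### 4.2 Pairings of the four contours

Write $K'=\sum_{\mathbf k}K'_{\mathbf k}$ according to the gate numbers $\mathbf k=(k_c)$. Fix the record and the quadratic couplings, and let $\mathbb E_U$ denote the average over the interaction couplings. There are at most $N^{CV}$ values of $\mathbf k$, so
$$
\mathbb E_U\|K'\|_4^2\le N^{CV}\sum_{\mathbf k}\big(\mathbb E_U\|K'_{\mathbf k}\|_4^4\big)^{1/2}. \tag{4.6}
$$

The purity contracts four contours $\alpha=1,2,3,4$, of which 2 and 4 are complex conjugated. Call the pairings $(12)(34)$, $(14)(23)$ and $(13)(24)$ types 1, 2 and 3. Input and output legs in the subsystem are contracted with type 2, and all other legs with type 1.

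By Wick's theorem for multiple Itô integrals [13], $\mathbb E_U$ makes each gate shared by two distinct contours. Every contour has $k_c$ gates in cell $c$. It follows that the two pairs of type $j$ share the same number $k_{c,j}$ of gates, with $\sum_jk_{c,j}=k_c$. Put
$$
w_{c,j}=\frac{k_{c,j}}{k_c},\qquad h_c=-\sum_jw_{c,j}\log w_{c,j},\qquad e_c=\big(\sqrt{w_{c,1}},\sqrt{w_{c,2}},\sqrt{w_{c,3}}\big).
$$

Insert (4.5) on each contour, and call a gate *special* if it belongs to one of the four sets $E$. There are at most $CV$ special gates. Fix the numbers $k_{c,j}$, the four sets, and the labels, grid times and order of the special gates. There are at most $N^{CV}$ choices. Since the square root is subadditive, it suffices to bound one such term.

**Sources.** At site $x$, assign Grassmann variables $\zeta_{c,i}$ to every cell on the two adjacent bonds. At the start of each bin insert
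$$
\prod_{a,i}\big[1+(\zeta_{c,i}+\zeta_{c',i})\gamma_{x,a,i}\big], \tag{4.7}
$$
where $c,c'$ are the two cells of chain $a$ in that bin. On each contour, omit the factors for Majoranas used by that contour's special gates in the bin. Let $\Phi_{x,\alpha}(\zeta)$ be the on-site evolution $Q$ with these sources and with the on-site halves of that contour's special gates inserted.

Derivatives of (4.7) insert the remaining gates, and give zero exactly when those gates collide. Their labels can therefore be summed freely. Up to a phase, the sum over the label and time of one gate shared by $\alpha$ and $\beta$ is
$$
\bar k\,(\Delta^{\alpha\beta}_{x,c})^r(\Delta^{\alpha\beta}_{x+1,c})^r,\qquad
\Delta_{x,c}^{\alpha\beta}=\frac1N\sum_i\frac{\partial}{\partial\zeta^\alpha_{c,i}}\frac{\partial}{\partial\zeta^\beta_{c,i}} .
$$
Here we used $v\delta(N^r/r!)^2=\bar k$. A fixed special gate has weight at most $v\delta\le\bar k$. Including the Wick symmetry factors, the numerical weight of the term is at most
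$$
e^{-2\kappa T}\prod_{c,j}\Big(\frac{\bar k^{k_{c,j}}}{k_{c,j}!}\Big)^2\le\exp\Big(2\sum_ck_ch_c+CV\Big), \tag{4.8}
$$
times the coefficients in (4.5). The inequality follows from $\bar k^k/k!\le e^{\bar k}$ and the entropy bound on multinomial coefficients.

**Boundary conditions.** Add a step $0$ before the evolution and a step $n_T+1$ after it, with no dynamics in either. In these steps give each site its own four cells per bin. Set $k_c=\lceil\bar k\rceil$ there, and concentrate $w_c$ on the type that contracts the adjacent input or output leg. Apply $(\Delta_{x,c}^{\alpha\beta})^{rk_c}$ for both pairs of that type.

This inserts identical even monomials on two legs that are contracted with each other, where they cancel. For each bin, chain and pair, the term is only multiplied by a number of modulus $\prod_{j<2rk_c}(1-j/N)\ge e^{-C}$. Adding these cells thus costs a factor $e^{CV}$.

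**Cauchy estimate.** Apart from its numerical weight, the term now factorizes as $\prod_x\mathcal C_x$. Represent each $\Phi_{x,\alpha}$ by its coherent-state kernel. By (i), this is a Gaussian Grassmann polynomial. Appendix A shows that, at a cost of $4^4$ per site, we can replace the contraction of the legs by a Gaussian pairing with unimodular coefficients. Denote that pairing by brackets and define
$$
\mathcal Z_x(u)=\exp\Big(\sum_{c,\alpha<\beta}u_c^{\alpha\beta}\Delta_{x,c}^{\alpha\beta}\Big)\big\langle\Phi_{x,1}\bar\Phi_{x,2}\Phi_{x,3}\bar\Phi_{x,4}\big\rangle\Big|_{\zeta=0}.
$$
Then $\mathcal C_x$ is a derivative of this polynomial at $u=0$. For a pair of type $j$, the order of the derivative is $rk_{c,j}$, less $r$ for each special gate.

Apply Cauchy's estimate with radii $|u_c^{\alpha\beta}|=M\sqrt{w_{c,j}}$. Each missing derivative costs at most a factor $M\le N$. Stirling's formula and (4.2) give
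$$
\prod_j\bigg(\frac{(rk_{c,j})!}{(M\sqrt{w_{c,j}})^{rk_{c,j}}}\bigg)^2\le N^C\Big(\frac{k_c}{e\bar k}\Big)^{2rk_c}e^{-rk_ch_c}\le N^Ce^{-2M-rk_ch_c}.
$$
Let $n_{\rm c}$ count the pairs consisting of a site and one of its cells, including the added cells. An original cell belongs to two sites, and an added cell has $h_c=0$. Therefore
$$
\prod_x|\mathcal C_x|\le N^{CV}\exp\Big(-2Mn_{\rm c}-2r\sum_ck_ch_c\Big)\prod_x\sup_u|\mathcal Z_x(u)|. \tag{4.9}
$$

### 4.3 Summing over measurement records

We give Grassmann polynomials the norm in which monomials are orthonormal. The following inequality, proved in Appendix A, separates the four contours.

**Lemma 2.** Let $\Phi_\alpha(\eta^\alpha)$ be even Gaussian polynomials in disjoint sets of variables. Let $\Sigma=(\Sigma_{\alpha\beta})$ be an antisymmetric block matrix with $\Sigma_{\alpha\alpha}=0$, each of whose block columns has operator norm at most one. Then
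$$
\Big|\,e^{\frac12\partial^T\Sigma\partial}\prod_\alpha\Phi_\alpha\big|_{\eta=0}\Big|\le\prod_\alpha\|\Phi_\alpha\| .
$$

Substituting $\zeta=\sqrt p\,\eta$ turns the coefficients in $\mathcal Z_x$ into $u_c^{\alpha\beta}/M$. The hypothesis of the lemma then holds, because $\sum_jw_{c,j}=1$ and each leg variable is paired with only one other contour. Where the pairing varies between nearby cells, a different substitution gives a better bound.

For $0\le y\le n_T$, let the *block* $(x,y)$ consist of the $4b$ left-chain cells of site $x$ in steps $y$ and $y+1$. Let $\bar e$ be the mean of $e_c$ over the block. Call the block *nonuniform* if $1-|\bar e|^2>1/50$. Keeping either the even or the odd rows $y$, we select at least half of the nonuniform blocks. Let $n_*$ be the number selected. At each site the selected blocks are disjoint.

In a selected block, substitute for every flavor
$$
\zeta=\sqrt p\,D\eta,\qquad D^2=d_0\Pi+d_1(1-\Pi),\qquad d_0=0.995,\quad d_1=10^6 ,
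$$
where $D$ is positive and $\Pi$ projects onto the constant vector in $\mathbb C^{4b}$.

Before $D$ is applied, a block column is an isometry $W:\mathbb C^{4b}\to\mathbb C^{4b}\otimes\mathbb C^3$. For all phases of $u$, it satisfies $\|(\Pi\otimes1)W\Pi\|\le|\bar e|<0.99$. After the substitution, its norm is
$$
\|(D^{-1}\otimes1)WD^{-1}\|\le\frac{0.99}{d_0}+\frac2{\sqrt{d_0d_1}}+\frac1{d_1}<1.
$$
Lemma 2 therefore gives
$$
\sup_u|\mathcal Z_x(u)|\le\prod_{\alpha=1}^4\|\Phi_{x,\alpha}\|, \tag{4.10}
$$
with norms taken in the variables $\eta$.

After the square root in (4.6), Hölder's inequality reduces the sum over records to $\int\prod_x\|\Phi_{x,\alpha}\|^2$ for a single $\alpha$. This is a squared norm, so (ii) applies.

Move all Poisson events and special gates to one side of the sources. Each factor in (4.7) becomes $1+\epsilon(\zeta_{c,i}+\zeta_{c',i})\gamma_{x,a,i}$, with $\epsilon\in\{0,\pm1\}$. The squared norm now factorizes over Majoranas, and over selected blocks and remaining bins. Indeed, these factors use disjoint Grassmann variables, and each of their coefficients is a scalar times a unitary.

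Outside the selected blocks, a Majorana contributes at most $1+2p\le e^{2p}$ per bin. This amounts to $e^M$ per cell at each site.

Inside a selected block, the part of degree $j$ in $\eta$ has squared norm at most
$$
d_1^j\binom{2b}j(2p)^j\le\frac{(4bpd_1)^j}{j!}.
$$
Every Majorana thus contributes at most $e^{4bpd_1}$. If no Poisson event or special gate touches it during the block, then $\epsilon$ is constant, and the part of degree one has squared norm exactly $4bpd_0$. For small $c_0$, such a Majorana contributes at most $\exp[4bpd_0+(4bpd_1)^2]$.

A Poisson event touches at most two Majoranas. The mean number of events at the site during the block is at most $2N\nu\tau$. Averaging over these events bounds the contribution of the block by
$$
\exp\Big[4bMd_0+N(4bpd_1)^2+2N\nu\tau\big(e^{8bpd_1}-1\big)\Big].
$$
Since $bp=U\tau/2$ and $Nbp=bM$, the last two terms are at most an absolute constant times $c_0bM$. We fix $c_0$ so that they are at most $0.01\,bM$. The exponent is then at most $4bM-0.01\,bM$. The special gates contribute $e^{CV}$ in total, so
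$$
\int\prod_x\|\Phi_{x,\alpha}\|^2\le\exp\big(Mn_{\rm c}-0.01\,bMn_*+CV\big). \tag{4.11}
$$

We now combine (4.6) with (4.8)–(4.11). The terms $Mn_{\rm c}$ cancel, leaving
$$
\int\|K'\|_4^2\le N^{CV}\max_{\{k_{c,j}\}}\exp\Big[-(r-1)\sum_ck_ch_c-0.01\,bMn_*\Big]. \tag{4.12}
$$
The first term penalizes mixtures of pairings. It is present because $q\ge4$. The second penalizes changes of pairing in space or time.

### 4.4 von Neumann entanglement entropy from domain walls

Call a block *mixed* if the mean of $h_c$ over it exceeds $1/50$. Call it *bad* if it is mixed or nonuniform, and *good* otherwise.

An original cell lies in at most four blocks. We also have $k_c\ge\bar k/2$ and $(r-1)\bar k\ge M/2$. So each mixed block contributes at least $bM/200$ to the first penalty in (4.12). The second penalty is at least $bM/200$ times the number of nonuniform blocks. Each bad block therefore costs at least
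$$
\frac{bM}{200}=\frac{NU\tau}{400}\ge\frac{c_0\mathcal N}{800}. \tag{4.13}
$$

Next we show that a good block has a definite type. Let $\hat e_1,\hat e_2,\hat e_3$ be the coordinate vectors. If $j$ maximizes $w_{c,j}$, then
$$
|e_c-\hat e_j|^2=2(1-\sqrt{w_{c,j}})\le-\log w_{c,j}\le h_c .
$$
The block mean of $|e_c-\bar e|^2$ equals $1-|\bar e|^2$. By the triangle inequality, $\bar e$ in a good block lies within $2/\sqrt{50}$ of some $\hat e_j$. Consequently
$$
\frac1{4b}\sum_{c\in\text{block}}|e_c-\hat e_j|^2\le\frac1{10}. \tag{4.14}
$$
We call this $j$ the type of the block.

Blocks that are neighbors in $x$ or $y$ share at least a quarter of their cells. On the shared cells, the mean in (4.14) is at most $0.4$. Since $2\sqrt{0.4}<\sqrt2$, neighboring good blocks have the same type.

In rows $0$ and $n_T$, half of the cells are added cells. Equation (4.14) forces a good block there to have the type of its input or output leg. Every path of blocks joining legs of different types must therefore contain a bad block.

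For $S_{\rm out}$, the $L$ vertical lines are disjoint paths of this kind.

For $S_A$, take $A=\{1,\dots,\ell\}$ and $0\le j<\min(\ell,n_T+1)$. Start at $(\ell-j,n_T)$, descend to row $n_T-j$, cross to site $\ell+1+j$, and return to row $n_T$. These nested paths are disjoint, and there are at least $\min(\ell,\nu T)$ of them.

If $P$ is the number of paths, (4.12) and (4.13) give
$$
\int\|K'\|_4^2\le e^{-F},\qquad F=\frac{c_0\mathcal N}{800}P-CV\log N .
$$
With (4.4), Lemma 1 now proves Theorem 1, with $c_1=c_0/1600$. ∎

The argument used the measurement only through (i) and (ii). Theorem 1 therefore also holds for homodyne detection of the $\pi_{x,i}$ with the same dephasing rate, and for projective measurements at Poisson times of rate $\mu/2$.

## 5 Upper bound from a single monitored bit

### 5.1 A cut at fixed time

Fix the record $m$ and cut the evolution at time $T-t$:
$$
K=\sum_zK_>|z\rangle\langle z|K_< , \tag{5.1}
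$$
where $z$ runs over the joint eigenbasis of the $\pi_{x,i}$.

Regard the dependence of $K$ on the couplings as a wave function in $L^2$. Give the later couplings to the party holding the output, and the earlier couplings to the party holding the input. Reading the couplings is then a local measurement, which cannot increase the mean entanglement. This is the cut bound familiar from entanglement of assistance [15].

Every monomial in (3.1) permutes the states $|z\rangle$ up to phases. The coupling-averaged evolution and its adjoint therefore preserve diagonal operators. On them it acts as a classical process of bit flips, with clicks at rate $\mu z_{x,i}$.

It follows that the vectors $K_>|z\rangle$ are mutually orthogonal in the enlarged space, and so are the vectors $\langle z|K_<$. Thus (5.1) is a Schmidt decomposition. Its normalized weights are the classical conditional probabilities $P(z|m)$. Hence
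$$
\mathbb ES_{\rm out}\le H(z|m)\le\sum_{x,i}H(z_{x,i}|m_{x,i})\le NL\,s_t ,
$$
where $m_{x,i}$ denotes the clicks of one mode. The last step uses the fact that each bit flips at the Poisson rate (3.4).

The same argument applies to the output and the input of an interval. Appendix B shows that the ends of the interval add at most $C'N$. This proves (3.5).

### 5.2 Strong and weak monitoring

A click fixes $z=1$, so only the nearest click on each side of time zero matters. Given $z(0)=z$, the two waiting times are independent, with density $f_z$. Diagonalizing the two-state generator gives
$$
\begin{aligned}
f_0(t)&=\mu\sin\phi\cos\phi\,\big(e^{-\lambda_-t}-e^{-\lambda_+t}\big),\\
f_1(t)&=\mu\big(\sin^2\phi\;e^{-\lambda_-t}+\cos^2\phi\;e^{-\lambda_+t}\big),
\end{aligned} \tag{5.2}
$$
where $\tan2\phi=2g/\mu$ and $\lambda_\pm=g+\mu/2\pm\sqrt{g^2+\mu^2/4}$.

Write $F_z=f_z(t_1)f_z(t_2)$. By martingale convergence, $s_t$ decreases to
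$$
s_\infty=\frac12\int_0^\infty\!\!\int_0^\infty(F_0+F_1)\,h\Big(\frac{F_1}{F_0+F_1}\Big)\,dt_1\,dt_2 . \tag{5.3}
$$

For $\mu\ge g$ we have $\sin\phi\le g/\mu$, $\lambda_+\ge\mu$ and $\lambda_-=g\mu/\lambda_+\ge g/3$. Thus
$$
f_0\le ge^{-gt/3},\qquad f_1\le\frac{g^2}\mu e^{-gt/3}+\mu e^{-\mu t},\qquad\int_0^\infty\sqrt{f_0f_1}\,dt\le5\sqrt{g/\mu}.
$$
The inequality $h(p)\le2\log2\,\sqrt{p(1-p)}$ then gives
$$
s_\infty\le\log2\,\Big(\int_0^\infty\sqrt{f_0f_1}\,dt\Big)^2\le\frac{18g}\mu .
$$
For $\mu<g$ this bound follows from $s_\infty\le\log2$. This completes the proof of Theorem 2. ∎

At weak monitoring, keep only one waiting time and use $\log2-h(p)\ge(2p-1)^2/2$. Since $f_{1,0}/\mu\to(1\pm e^{-2gt})/2$ as $\mu\to0$, Fatou's lemma gives
$$
\log2-s_\infty\ge\frac14\int_0^\infty\frac{(f_1-f_0)^2}{f_1+f_0}\,dt\ge(1-o(1))\frac\mu{16g}.
$$
The Born-averaged density therefore falls below $2\log2$ at least linearly in $\mu$. In contrast, (1.1) gives $2\log2-O(\mu^2)$. That formula overestimates the Born average at small $\mu$ and underestimates it at large $\mu$. Neither comparison depends on how the couplings are normalized.

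## 6 Conclusion and discussion

We have shown that the large-$N$ monitored Brownian SYK chain has volume-law von Neumann entanglement at every finite monitoring rate. An initially maximally mixed state also retains an extensive entropy. At fixed $J$ and $U>0$, both densities are of order $1/\mu$ at strong monitoring. This power law differs from the exponentially small barrier found for spins in [7].

The mechanism is conservation of probability. Conditioning on a record with no clicks reweights gate histories and can suppress the interactions. Summing over all records leaves their rate unchanged. About $NU/\nu$ gates then touch a site during the time $1/\nu$ over which a Majorana keeps its sign, and this number sets the cost of a domain wall.

The finite-$N$ bounds locate the rate at which this picture ends. For $\nu T$ of order one, Theorem 1 gives a diverging entropy per site as long as $\mu\ll NU/\log^2N$. By Theorem 2, the late-time entropy per site is bounded once $\mu$ is of order $N(J+U)$.

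Two questions remain open. First, we have determined the order of the entropy density but not its prefactor, and our constant $c_1$ is far from optimal. Second, the error in Theorem 1 grows with the spacetime volume. For a half chain, the theorem establishes the volume law for $L\sim\nu T\ll\sqrt{\mathcal N}/\log N$. This covers the order of limits used in [5], but not $L,T\to\infty$ at fixed $N$. We conjecture that in the latter limit there is a transition at a rate proportional to $N$.

## A Contractions of fermionic Gaussian states

An even Gaussian polynomial has the form $\Phi=\phi\,\exp(\frac12\eta^T\Omega\eta)$, with $\phi$ a scalar and $\Omega$ antisymmetric, or is a limit of such polynomials. We use the standard Gaussian Grassmann identities [14]
$$
\|\Phi\|^4=|\phi|^4\det(1+\Omega^\dagger\Omega),\qquad
\Big(e^{\frac12\partial^T\Sigma\partial}e^{\frac12\eta^T\Omega\eta}\big|_{\eta=0}\Big)^2=\det(1+\Sigma\Omega).
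$$

*Proof of Lemma 2.* By continuity, assume that every $\Phi_\alpha$ has the exponential form. Set $\Omega=\bigoplus_\alpha\Omega_\alpha$. Since $\Sigma_{\beta\beta}=0$, block column $\beta$ of $1+\Sigma\Omega$ has Gram matrix
$$
1+\Omega_\beta^\dagger\Big(\sum_\alpha\Sigma_{\alpha\beta}^\dagger\Sigma_{\alpha\beta}\Big)\Omega_\beta\le1+\Omega_\beta^\dagger\Omega_\beta .
$$
Fischer's inequality [16] states that the determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks. Applying it to $(1+\Sigma\Omega)^\dagger(1+\Sigma\Omega)$ gives
$$
|\det(1+\Sigma\Omega)|^2\le\prod_\beta\det(1+\Omega_\beta^\dagger\Omega_\beta).
$$
Multiply by $\prod_\beta|\phi_\beta|^4$ and take the fourth root. ∎

In Section 4, an on-site operator $O$ is represented by the coherent-state kernel $2^{-N/2}\langle\bar\vartheta|O|\vartheta\rangle$. Its squared norm is the normalized trace of $O^\dagger O$. Composition of kernels is a Gaussian integral. Products of quadratic exponentials and source factors $1+\zeta\gamma=e^{\zeta\gamma}$ therefore have kernels that are jointly Gaussian in $\bar\vartheta,\vartheta,\zeta$. This includes even monomials, since $\gamma\gamma'$ is a quadratic exponential. It also includes clicks, since $\pi_{x,i}=\lim_{y\to\infty}e^{-y(1-\pi_{x,i})}$.

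It remains to compare the ordinary contraction of the legs with a Gaussian pairing. At a site there are four links, two between inputs and two between outputs. On each link apply
$$
\exp\Big(\varphi\sum_i\partial_i^\alpha\partial_i^\beta\Big),\qquad\varphi\in\{\pm1,\pm\mathrm i\},
$$
and set the leg variables to zero. This identifies the two occupation strings on the link and multiplies by $\varphi^{|z|}$, where $|z|$ is their particle number.

The only other difference from the ordinary contraction is a reordering sign. It depends only on the four particle numbers modulo four. Expanding this sign in characters of $\mathbb Z_4^4$ writes the ordinary contraction as a combination of at most $4^4$ Gaussian pairings, with coefficients of modulus at most one.

## B Entropy carried by the ends of an interval

By subadditivity, $S_A$ is at most the sum of the entropies of the output and the input of the interval. Time reversal, $K\mapsto K^\dagger$, shows that these have the same mean. We bound the entropy of the output, which we call $O$.

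Discarding classical data can only increase conditional entropy. Keep only the data $Y$ consisting of the clicks and couplings internal to the interval during $[T-2t,T]$. The interval then starts maximally mixed at time $T-2t$. The averaged boundary couplings act on its end sites as monomials $\Gamma_{x,a,I}$ at Poisson times. Call their list $\Xi$. We have
$$
S(O|Y)\le S(O|Y\Xi)+I(OY:\Xi).
$$
The argument of Section 5.1 applies at fixed $\Xi$ and bounds the first term by $H(z|m,\Xi)\le N\ell s_t$.

For the second term, let $\omega$ now list Poisson events for all internal monomials, including the interactions and the $Z$'s. Let $K_{\Xi,\omega}$ be the time-ordered product of both lists, and consider
$$
|\Psi\rangle=\sum_{\Xi,\omega}\sqrt{P(\Xi)P(\omega)}\;|\Xi\rangle\,|\omega\rangle\,K_{\Xi,\omega}|\mathrm{EPR}\rangle ,
$$
where the sums include integrals over times.

The $\omega$ register is the environment of the internal Lindblad evolution. A measurement of it that does not depend on $\Xi$ produces $Y$: homodyne detection gives the couplings, and counting after a displacement gives the clicks [17]. By data processing, $I(OY:\Xi)$ is at most the entanglement between $\Xi$ and the rest of $|\Psi\rangle$.

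A local measurement lowers the mean entanglement by at most the Shannon entropy of its outcome. If a sequence of local measurements ends in a product state, the initial entanglement is therefore at most the entropy of the transcript. For transcripts of unbounded length, this follows by truncation and lower semicontinuity of the entropy.

We use the following measurements for each of the at most $4N$ Majoranas on the end sites. The holders of $\Xi$ and $\omega$ announce how many of their events contain that Majorana. If both numbers are nonzero, they bisect the time interval and repeat on each half.

Two even monomials commute up to one sign for each shared Majorana. The transcript therefore fixes the sign acquired by moving all the $\Xi$ monomials past the $\omega$ monomials. It also fixes the product of the $\Xi$ monomials, up to a phase that depends only on $\Xi$. The final state is a product.

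On a time interval of length $y$, the two counts $n,n'$ are independent Poisson variables with means at most $\nu y$. If both are nonzero, announcing the four counts for the two halves in unary takes $4+n+n'\le6nn'$ bits. The mean length of the transcript for one Majorana is thus at most
$$
2+4\nu t+\sum_{j\ge0}2^j\cdot6\,(2\nu t\,2^{-j})^2=2+4\nu t+48(\nu t)^2 .
$$
The code is prefix-free, so its entropy is at most $\log2$ times its mean length. Summing over the Majoranas, and adding the input side, gives (3.5) with
$$
C'=8\log2\,\big[2+4\nu t+48(\nu t)^2\big].
$$
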